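# The Asao–Izumihara theorem from a single deletion rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asao and Izumihara proved that each endpoint summand of the magnitude chain complex of a graph is, after a shift by two, the chain complex of an explicit simplicial pair. Their proof and the later proof of Tajima and Yoshinaga both compare the differentials, and both use a separate rigidity lemma to compare the bases. We show that the comparison of differentials already identifies the bases. This gives a short, self-contained proof of the full theorem for the original pair.

## 1. Known proofs and what is new

Magnitude homology of graphs was introduced by Hepworth and Willerton [HW]. Kaneta and Yoshinaga [KY] described it by order complexes, under a restriction on 4-cuts. Asao and Izumihara [AI, Theorem 1] gave a simplicial model for every graph, by labelling each vertex of a walk with the time at which it is visited.

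The simplest previous argument I know is that of Tajima and Yoshinaga [TY2, Theorem 4.7]. They use the order complex of a causal order on $X\times\mathbb R$, for a metric space $X$. They then relate their model to that of [AI] by a double suspension [TY2, §4.4].

Both proofs rest on two facts.

* **The deletion rule.** Deleting an entry of a sequence corresponds to deleting a vertex of a simplex. This shows that the comparison map is a chain map.
* **Rigidity.** In any simplex of full length, the time labels must be the partial sums of the distances ([AI, Lemma 4.2], [TY2, Proposition 4.2]). To see this, one bounds each distance by the corresponding time gap, adds the inequalities, and examines the case of equality. Rigidity is used to show that the comparison map is bijective.

**What is new is that rigidity can be dropped.** The deletion rule says that the simplices coming from magnitude chains, together with the subcomplex, are closed under taking faces. They include a generating family of the whole complex, so they exhaust it. Thus one rule gives both the chain map and its surjectivity. No distance is ever bounded by a time gap, and no causal order, suspension or exact sequence is used. Even if the argument of [TY2] is applied directly to the pair of [AI], bypassing the suspension, it retains the rigidity step removed here.

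The theorem and the isomorphism are not new. Time labels and the filling of gaps by shortest paths come from [AI]. The partial-sum map is, apart from the endpoints, the one in [TY2]. The use of the empty simplex in low degree follows [KY] and [TY2]. No result of these papers is used in the proof.

## 2. Statement

Let $G$ be a connected graph with vertex set $V$ and path metric $d$. Fix $a,b\in V$ and an integer $\ell\ge1$. (In [AI], $\ell\ge3$.)

**Magnitude chains.** The *length* of a tuple $x=(x_0,\dots,x_k)$ of vertices is $L(x)=\sum_{i=1}^k d(x_{i-1},x_i)$. For $0<i<k$, let $x^i$ be $x$ with the entry $x_i$ deleted. The triangle inequality gives
$$L(x^i)\le L(x). \tag{1}$$
The entry $x_i$ is *smooth* if equality holds.

A *sequence* is a tuple with $k\ge1$, $x_0=a$, $x_k=b$ and consecutive entries distinct. Deleting a smooth entry of a sequence leaves a sequence, since then $d(x_{i-1},x_{i+1})=d(x_{i-1},x_i)+d(x_i,x_{i+1})>0$.

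The group $MC_{k,\ell}(a,b)$ is free abelian on the sequences $(x_0,\dots,x_k)$ of length $\ell$. The differential is
$$\partial x=\sum_{i:\ x_i\text{ smooth}}(-1)^i\,x^i,$$
and the homology is denoted $MH_{k,\ell}(a,b)$.

**The Asao–Izumihara pair.** Call the second coordinate of a point of $V\times\mathbb Z$ its *time*. For $\sigma=\{(y_1,t_1),\dots,(y_n,t_n)\}$ with $t_1<\dots<t_n$, put
$$\pi(\sigma)=(a,y_1,\dots,y_n,b),\qquad L(\sigma)=L(\pi(\sigma)).$$
A *walk* is a sequence whose consecutive entries are adjacent. The complexes $K=K_\ell(a,b)$ and $K'=K'_\ell(a,b)$ of [AI, §4] are
$$
\begin{aligned}
K&=\bigl\{\sigma:\ \sigma\subseteq\{(w_i,i):0<i<m\}\text{ for some walk }(w_0,\dots,w_m)\text{ with }m\le\ell\bigr\},\\
K'&=\{\sigma\in K:\ L(\sigma)<\ell\}.
\end{aligned}
$$
The family $K$ is closed under taking subsets, and by (1) so is $K'$.

We allow the empty set as a face of dimension $-1$. Let $\widetilde C_*(K,K')$ be free abelian on $K\setminus K'$, graded by dimension. For $\sigma=\{p_1,\dots,p_n\}$ listed in order of time, set
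$$\partial\sigma=\sum_{i=1}^n(-1)^{i-1}\,(\sigma\setminus\{p_i\}),$$
where faces in $K'$ are read as zero. Discarding degree $-1$ gives the usual relative chain complex $C_*(K,K')$.

**Theorem** (Asao–Izumihara). *There is an isomorphism of chain complexes*
$$MC_{*+2,\ell}(a,b)\cong\widetilde C_*(K,K')\qquad(*\ge-1).$$
*In particular, $MC_{*+2,\ell}(a,b)\cong C_*(K,K')$ in degrees $*\ge0$, and*
$$MH_{k,\ell}(a,b)\cong H_{k-2}(K,K')\qquad(k\ge3),$$
$$MH_{2,\ell}(a,b)\cong\begin{cases}H_0(K,K')&\text{if }d(a,b)<\ell,\\[2pt] \widetilde H_0(K)&\text{if }d(a,b)=\ell.\end{cases}$$

## 3. Proof

Label each interior entry of a sequence $x=(x_0,\dots,x_k)$ with the distance travelled to reach it:
$$S(x)=\{p_1,\dots,p_{k-1}\},\qquad p_i=\bigl(x_i,\,L(x_0,\dots,x_i)\bigr).$$
The times increase strictly, so $\pi(S(x))=x$. Hence $S$ is injective and preserves length.

For a walk $w$, the label of $w_i$ is $i$. Filling the gaps of any sequence $x$ with shortest paths gives a walk $w$ of the same length with $S(x)\subseteq S(w)$. Therefore
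$$K=\{\sigma:\ \sigma\subseteq S(x)\text{ for some sequence }x\text{ with }L(x)\le\ell\}. \tag{2}$$

Put $F=\{S(x):L(x)=\ell\}\subseteq K\setminus K'$. Deleting a smooth entry of $x$ changes no other label, and deleting a non-smooth entry lowers the length. So for $L(x)=\ell$ and $0<i<k$ we have the **deletion rule**
$$
S(x)\setminus\{p_i\}\ \begin{cases}=S(x^i)\in F&\text{if }x_i\text{ is smooth},\\[2pt] \in K'&\text{otherwise.}\end{cases} \tag{3}
$$

By (3), and because $K'$ is a complex, $F\cup K'$ is closed under deleting a vertex, and hence under taking subsets. It contains every $S(x)$ with $L(x)\le\ell$, so by (2) it is all of $K$. Thus $F=K\setminus K'$, and $S$ is a bijection between the bases of the two chain complexes. By (3) again,
$$\partial S(x)=\sum_{i:\ x_i\text{ smooth}}(-1)^{i-1}S(x^i)=-S(\partial x).$$
So $(x_0,\dots,x_k)\mapsto(-1)^kS(x)$ is the required isomorphism.

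It remains to read off the homology. Discarding degree $-1$ does not change homology in positive degrees, which settles $k\ge3$. If $d(a,b)<\ell$, then $\widetilde C_{-1}(K,K')\cong MC_{1,\ell}(a,b)=0$, so nothing is discarded. If $d(a,b)=\ell$, then (1) gives $L(\sigma)\ge L(\emptyset)=\ell$ for every $\sigma\in K$. In that case $K'$ has no faces, and $\widetilde C_*(K,K')$ is the augmented chain complex of $K$. This gives the two formulas for $k=2$. ∎

## 4. Remarks

These remarks are not needed for the proof.

**An example of the rule.** In the path graph with vertices $a,u,b$ in that order, take $\ell=4$ and $x=(a,u,b,u,b)$. Then $S(x)=\{(u,1),(b,2),(u,3)\}$. Removing $(u,1)$ leaves $S(a,b,u,b)\in F$. Removing $(b,2)$ or $(u,3)$ leaves a face with underlying tuple $(a,u,u,b)$ or $(a,u,b,b)$. Both have length $2$, so these faces lie in $K'$.

**Rigidity is now a consequence.** The equality $K\setminus K'=F$ says that every $\sigma\in K$ of length $\ell$ equals $S(\pi(\sigma))$. Its times are therefore determined by its underlying tuple, which is [AI, Lemma 4.2].

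**Walks of length exactly $\ell$.** In [TY1], the complex $K$ is generated only by the walks of length exactly $\ell$. The proof covers that pair too: replace "$\le\ell$" by "$=\ell$" throughout.

**Metric spaces and directed graphs.** The graph structure was used only to obtain (2). Let $X$ be a set with a function $d:X\times X\to[0,\infty]$ that satisfies the triangle inequality and vanishes exactly on the diagonal. Let $\ell>0$ be real, allow real times, and take (2) as the definition of $K$. The rest of the proof is unchanged, since it uses neither symmetry nor integrality of $d$. The theorem therefore holds for all metric spaces and directed graphs, with a pair that for graphs is exactly the pair of [AI]. A simplicial pair for general metric spaces was already given in [TY2].

## References

Statement numbers refer to the arXiv versions.

[AI] Y. Asao and K. Izumihara, *Geometric approach to graph magnitude homology*, Homology Homotopy Appl. **23** (2021), no. 1, 297–310. arXiv:2003.08058.

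[HW] R. Hepworth and S. Willerton, *Categorifying the magnitude of a graph*, Homology Homotopy Appl. **19** (2017), no. 2, 31–60. arXiv:1505.04125.

[KY] R. Kaneta and M. Yoshinaga, *Magnitude homology of metric spaces and order complexes*, Bull. Lond. Math. Soc. **53** (2021), 893–905. arXiv:1803.04247.

[TY1] Y. Tajima and M. Yoshinaga, *Magnitude homology of graphs and discrete Morse theory on Asao–Izumihara complexes*, arXiv:2110.02458.

[TY2] Y. Tajima and M. Yoshinaga, *Causal order complex and magnitude homotopy type of metric spaces*, Int. Math. Res. Not. (2024), no. 4, 3176–3222. arXiv:2302.09752.
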